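\documentclass[11pt,oneside]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Con}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}
\newcommand{\ds}{/\!\!/}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\pf}[1]{\langle #1\rangle}

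\title{Argyres--Douglas Spaces as Tame $\GL_N\rtimes\langle\sigma\rangle$-Character Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Beem and Peelaers conjectured that the Argyres--Douglas theories $D_2[SU(2n+1)]$, which are defined by an irregular singularity, also arise from a sphere with three regular punctures, two of them twisted by the outer automorphism $\sigma$ of $\GL_{2n+1}$. We prove the corresponding statements about character varieties for every $n$. The tame character varieties in question, formed with the double cover of the minimal twisted class, are isomorphic to the wild character variety of slope $2/(2n+1)$, to its square, and to its symmetric square. The isomorphisms are given by Pfaffians, and we show that they are symplectic when the eigenvalues are distinct. In particular, every Painlev\'e IV monodromy surface has a tame twisted realisation. We also compute the E-polynomials and prove an additive version of the product decomposition.
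\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Tame and Wild Character Varieties}\hfill

A tame character variety parametrises local systems on a punctured surface with prescribed local monodromy. A wild character variety parametrises the Stokes data of irregular connections. Both carry symplectic forms, also when the monodromy is twisted by an outer automorphism of the structure group (\cite{AMM}, \cite{BY}). Different data may define the same variety. For $\GL_N$, a basic source of such coincidences is the Fourier--Laplace transform. See \cite{Bo}.

Further coincidences are predicted by physics. The same data label a four-dimensional field theory of class $\mathcal S$, whose Coulomb branch on a circle is the character variety, for a general complex structure (\cite{GMN}). Two descriptions of one theory should therefore give isomorphic character varieties.

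\subsection{The Conjecture of Beem--Peelaers}\hfill

Let $N=2n+1\ge3$. The Argyres--Douglas theory $D_2[SU(N)]$ is attached to $\mathbb P^1$ with one regular puncture and one irregular puncture of slope $2/N$. Its scaling dimensions are not integers, which was long thought to be impossible with regular punctures alone. Beem and Peelaers proposed that outer twists make it possible. As in \cite{BGMS}, we label punctures by partitions and mark the twisted ones by a subscript $t$.

\begin{Con}[{\cite[\S3, \S6.1]{BP}; see also \cite[\S2, \S5]{BGMS}}]\label{Conj}
The three-punctured spheres of type $A_{2n}$ with the following punctures give the following theories.
\begin{itemize}
\item[(i)] $[1^N]$, $[2n]_t$, $[2n]_t$: two copies of $D_2[SU(N)]$.
\item[(ii)] $[n+1,n]$, $[1^{2n}]_t$, $[2n]_t$: one copy of $D_2[SU(N)]$ and $n$ free hypermultiplets.
\item[(iii)] $[1^3]$, $[1^2]_t$, $[2]_t$, for $N=3$: the rank two $\mathfrak{su}(3)$-instanton theory.
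\end{itemize}
\end{Con}

Free hypermultiplets do not contribute to the Coulomb branch. When the mass at the puncture $[1^2]_t$ is zero, the Coulomb branch in (iii) is the symmetric square of that of $D_2[SU(3)]$.

\subsection{Around the conjecture}\hfill

The evidence in \cite{BP} comes from central charges, superconformal indices and vertex algebras. Beratto, Giacomelli, Mekareeya and Sacchi \cite{BGMS} proposed three-dimensional mirrors and compared Hilbert series. The twisted $A_{2n}$ theories and their spectral curves are studied further in \cite{TA1} and \cite{TA2}.

On the mathematical side, Dou\c cot \cite{Do} has explained dualities between untwisted Argyres--Douglas theories of type $A$ by the Fourier transform. Beem and Kulkarni \cite{BK} propose further dualities with outer twists, and ask for a comparable analysis of these. To our knowledge, the isomorphisms of character varieties predicted by Conjecture \ref{Conj} have not been constructed, even for $N=3$. We construct them for all $N$.

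\subsection{The Character Varieties}\label{defs}\hfill

Put $V=\C^N$ and $G=\GL(V)$. We realise $G\rtimes\langle\sigma\rangle$ on $V\oplus V^*$. Its non-identity component consists of the matrices
$$\hat b=\begin{pmatrix}0&b^{-t}\\ b&0\end{pmatrix},$$
where $b$ is a non-degenerate bilinear form on $V$. Conjugation by $G$ is congruence of forms, and $\hat b^2=b^{-t}b\in G$. A local system on the three-punctured sphere with two twisted punctures is thus a pair of forms $(b_0,b_1)$ up to congruence. Its local monodromies are $\hat b_0^{-1}$, $\hat b_1$ and $g^{-1}$, where
$$g=b_0^{-1}b_1.$$

At a full puncture, $[1^N]$ or $[1^{2n}]_t$, one fixes the characteristic polynomial of $g$ or of $b^{-t}b$. At the puncture $[n+1,n]$ one fixes a semi-simple class with these multiplicities. The puncture $[2n]_t$ corresponds to
$$\cC:=\{b\text{ non-degenerate}\mid \rk(b+b^t)\le2\}.$$
This is the closure of the class whose semi-simple part has connected centraliser $\Sp_{2n}$ and whose unipotent part is minimal in $\Sp_{2n}$. It must be used with its double cover
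$$\tilde\cC:=\{(\omega,uv^t)\mid \omega^t=-\omega,\ u,v\in V^*,\ b=\omega+uv^t\text{ non-degenerate}\},$$
which orders the two linear factors of the quadratic form of $b$. This is the group-valued form of the choice of $SO(1)$ rather than $O(1)$ in \cite[\S2.1]{BGMS}.

Let $m(z)$ be monic of degree $N$ with $m(0)\neq0$, let $\chi(z)$ be monic and palindromic of degree $2n$, and let $c\ne0,1$. Denote by $\mathcal O_c\subset G$ the semi-simple class with eigenvalues $1$ and $c$ and multiplicities $\{n,n+1\}$, the multiplicity of $1$ being the odd one. Define
\begin{align*}
\cM_m&:=\{(b_0,b_1)\in\tilde\cC\times\tilde\cC\mid\det(z-g)=m\}\ds G,\\
\cN_{c,\chi}&:=\{(b_0,g)\in\tilde\cC\times\mathcal O_c\mid\det(z-b_1^{-t}b_1)=(z-1)\chi\}\ds G,\qquad b_1=b_0g,\\
\cM'_m&:=\{(b_0,b_1)\in\cC\times\tilde\cC\mid\det(z-g)=m\}\ds G.
\end{align*}
For $N=3$, the set $\cC$ is defined by $\det(z-b^{-t}b)=(z-1)(z+1)^2$, so $\cM'_m$ is the variety of Conjecture \ref{Conj} (iii) at zero mass.

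The Stokes braid of slope $2/N$ is the square of a Coxeter element (see \cite{BBMY}). Stokes data are therefore sequences of flags, each in Coxeter position to the next, which the monodromy shifts by two steps. The flags are determined by their lines $\ell_k$: the $k$-th one is $\ell_k\subset\ell_k+\ell_{k+1}\subset\cdots$. So the wild character variety of $D_2[SU(N)]$ is
$$\cW_m:=\left\{(g,(\ell_k)_{k\in\mathbb Z})\ \middle|\ \begin{array}{l}\det(z-g)=m,\quad \ell_{k+2}=g\ell_k,\\ \text{any $N$ consecutive lines span $V$}\end{array}\right\}\Big/G.$$

\subsection{Main Theorem and Its Consequences}\hfill

\begin{Thm}\label{Main}
For all $n\ge1$ and all $m$, $\chi$, $c$ as above, there are isomorphisms of affine varieties
$$\mathrm{(i)}\ \ \cM_m\cong\cW_m\times\cW_m,\qquad \mathrm{(ii)}\ \ \cN_{c,\chi}\cong\cW_{(z+c)\chi},\qquad \mathrm{(iii)}\ \ \cM'_m\cong\Sym^2\cW_m.$$
If the polynomial indexing $\cW$ has simple roots, then they identify the symplectic forms on a dense open subset, up to a non-zero constant factor.
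\end{Thm}

For $N=3$, the varieties $\cW_m$ are the monodromy surfaces of Painlev\'e IV (\cite[\S4.4]{ES}). Rescaling $g$ does not change $\cW_m$, and brings any cubic $m$ to the form $(z+c)\chi$ with $c\neq 1$. So all of these surfaces occur in (ii).

\begin{Cor}\label{E}
The varieties $\cM_m$ and $\cN_{c,\chi}$ are normal and irreducible. Their E-polynomials are $E_m(q)^2$ and $E_{(z+c)\chi}(q)$, where
$$E_m(q)=\sum_{k=0}^nd_k(m)\,q^k\,\frac{q^{2(n-k)+1}+1}{q+1}$$
and $d_k(m)$ is the number of monic divisors of $m$ of degree $k$.
\end{Cor}

There is also an additive statement. Write $V=H\oplus\C e$, and let $J$ be a skew form with kernel $\C e$. For any monic $m$ of degree $N$, put
\begin{align*}
\mathcal Q_m&:=\left\{(Y,u,v)\in\mathfrak{gl}(V)\times H^*\times H^*\ \middle|\ \begin{array}{l}\det(z-Y)=m,\\ J(h,Yh)=u(h)v(h)\text{ for }h\in H\end{array}\right\}\ds\Sp(H),\\
\mathcal S_m&:=\left\{(A,B,C,D)\in\C[z]^4\ \middle|\ \begin{array}{l}AD-BC=m,\quad\deg B,\deg C<n,\\ A,D\text{ monic of degrees }n,n+1\end{array}\right\}.
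\end{align*}
For $m=z^N$, the Hamiltonian reduction $\mathcal Q_m$ is the Higgs branch of the mirror proposed in \cite[\S2.1, \S5.2]{BGMS}, and $\mathcal S_m$ is the three-dimensional Coulomb branch of $D_2[SU(N)]$.

\begin{Thm}\label{Add}
We have $\mathcal Q_m\cong\mathcal S_m\times\mathcal S_m$.
\end{Thm}

For $m=z^3$ the right hand side is $(\C^2/\mathbb Z_3)^2$, and the equality of Hilbert series is \cite[(2.15)]{BGMS}.

\begin{Rem}
Conjecture \ref{Conj} concerns field theories, and Theorem \ref{Main} is our transcription of it into character varieties. We prove nothing about vertex algebras or hyperk\"ahler metrics. Nor do we treat the deformation of (iii) by the mass at the full twisted puncture.
\end{Rem}

\subsection*{Organisation of the Article}
The proof has three ingredients.
\begin{enumerate}
\item Lemma \ref{det} in Section \ref{S-Pre} writes the determinant of a skew matrix plus a matrix of rank two as a $2\times2$ determinant of Pfaffians.
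\item Section \ref{S-Wild} describes $\cW_m$ by $2\times2$ polynomial matrices with determinant $m$.
\item Section \ref{S-Inv} shows that the Pfaffians generate all invariants, subject to one quadratic identity.
\end{enumerate}
In Section \ref{S-Proof} we apply (1) on both sheets of the double cover and obtain two $2\times2$ matrices. The identity in (3) says exactly that their determinants are equal, and this gives the product decomposition. We then prove the other isomorphisms and compare the Poisson brackets.

\section{Preliminaries}\label{S-Pre}

\subsection{General notations and standard facts}\label{facts}\hfill

Covectors are written as columns, so that $u(h)=u^th$ and $b(h,h')=h^tbh'$. The skew matrix $uv^t-vu^t$ is identified with $u\wedge v$. The coefficient of $z^n$ in a polynomial $A$ is denoted by $A_n$. Polynomials of degree at most $k$ are also regarded as binary forms of degree $k$.

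We use the following facts.
\begin{itemize}
\item (Sylvester) Binary forms of degree $k$ with no common zero generate all forms of degree at least $2k-1$.
\item (Igusa's criterion, \cite[Theorem 4.12]{PV}) Let $R\to X$ be a $K$-invariant morphism of irreducible affine varieties, with $X$ normal. If its fibres are single orbits outside a closed subset of $X$ of codimension at least $2$, then $\C[X]=\C[R]^K$.
\item (Luna \cite{Lu}) If $\Gamma\subset K$ are reductive groups acting on an affine variety $R$, then the morphism $R^\Gamma\ds N_K(\Gamma)\to R\ds K$ is finite.
\end{itemize}
Quotients by reductive groups commute with passing to invariant closed subschemes. It therefore suffices to construct our isomorphisms with $m$ or $\chi$ variable.

\subsection{Pfaffians}\hfill

For $\omega\in\Lambda^2V^*$ and covectors $f,f',f''$, define
$$\pf f\,\mathrm{vol}=f\wedge\frac{\omega^n}{n!},\qquad\pf{ff'f''}\,\mathrm{vol}=f\wedge f'\wedge f''\wedge\frac{\omega^{n-1}}{(n-1)!}.$$
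The vector $\kappa$ defined by $f(\kappa)=\pf f$ lies in $\ker\omega$. It is non-zero if and only if $\rk\omega=2n$. Given $f_1,\dots,f_4$, put
$$p_i=\pf{f_i},\qquad q_i=(-1)^{i-1}\pf{f_1\cdots\widehat{f_i}\cdots f_4}.$$
Contracting $f_1\wedge\dots\wedge f_4\wedge\omega^{n-1}=0$ with $\kappa$ gives Cartan's pure spinor relation
\begin{equation}\label{quadric}
p_1q_1+p_2q_2+p_3q_3+p_4q_4=0.
\end{equation}

The next lemma is the rank two version of Cayley's formula $\det(\omega+uv^t)=\pf u\pf v$.

\begin{Lem}\label{det}
We have
$$\det(\omega+u_0v_0^t+u_1v_1^t)=\pf{u_0}\big(\pf{v_0}+\pf{v_0u_1v_1}\big)+\pf{u_1}\big(\pf{v_1}+\pf{v_1u_0v_0}\big).$$
\end{Lem}
\begin{proof}
Both sides are polynomial and transform under $G$ by the square of the determinant. So we may assume that $V=H\oplus\C e$, that $\omega=J\oplus0$ with $\det J=1$, and that $\kappa=e$. Write $\bar f=f(e)$ and $[f,f']=-f^tJ^{-1}f'$, the covectors being restricted to $H$. Then
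$$\pf{ff'f''}=\bar f\,[f',f'']+\bar f'\,[f'',f]+\bar f''\,[f,f'].$$
Let $K$ be the $2\times 2$ matrix with entries $K_{ij}=[u_j,v_i]$. Taking the Schur complement of the $H$-block, we find that the determinant is $\sum_{i,j}\bar u_i\operatorname{adj}(1+K)_{ij}\bar v_j$, that is,
$$\bar u_0\bar v_0(1+[u_1,v_1])+\bar u_1\bar v_1(1+[u_0,v_0])-\bar u_0\bar v_1[u_1,v_0]-\bar u_1\bar v_0[u_0,v_1].$$
The right hand side of the lemma expands to the same expression, as its terms in $\bar u_0\bar u_1$ cancel.
\end{proof}

\subsection{The symplectic form of the tame varieties}\hfill

We use the form $\Omega$ of \cite{AMM} and \cite[\S6]{BY} attached to the trace pairing, and its pull-back to the double covers. A tangent vector $\delta$ that preserves the three classes is given by $\xi_0,\xi_1,\zeta\in\mathfrak{gl}(V)$ with
$$\delta b_s=\xi_s^tb_s+b_s\xi_s\quad(s=0,1),\qquad\delta g=[g,\zeta].$$
On $\tilde\cC$ it acts by $\delta u_s=\xi_s^tu_s$ and $\delta v_s=\xi_s^tv_s$.

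\begin{Lem}\label{form}
Up to a common sign, we have
\begin{itemize}
\item[(a)] $\Omega(\delta,\delta')=\tr\big((\xi_0-\xi_1)^t\,\delta'b_0\,b_0^{-1}\big)$ if $\delta'g=0$;
\item[(b)] $\Omega(\delta',\delta)=\tr\big((\xi_0-\zeta)\,b_0^{-1}\delta'b_0\big)$ if $\delta'b_1=0$.
\end{itemize}
\end{Lem}
\begin{proof}
Adding one matrix to all of $\xi_0,\xi_1,\zeta$ changes neither side, so we assume $\zeta=0$.

(a) The product of $x_0=\hat b_0^{-1}$ and $x_1=\hat b_1$ is now constant. So the fusion terms vanish, and $\Omega$ is the sum of the two class forms $\frac12\big((\Ad_{x_s}\eta_s,\eta'_s)-(\Ad_{x_s}\eta'_s,\eta_s)\big)$, where $\eta_s=-\xi_s$. Put
$$\theta=x_0^{-1}\delta x_0=(\Ad_{x_0}^{-1}-1)\eta_0=(\Ad_{x_1}-1)\eta_1.$$
The two forms are then $(\eta_0,\theta')+\frac12(\theta,\theta')$ and $-(\eta_1,\theta')-\frac12(\theta,\theta')$, with sum $(\eta_0-\eta_1,\theta')$. On $V^*$ we have $\eta_0-\eta_1=(\xi_0-\xi_1)^t$ and $\theta'=-\delta'b_0\,b_0^{-1}$.

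(b) We may take $\xi_1'=0$. Then (a) gives
$$\Omega(\delta',\delta)=\tr\big(\xi_0'^{\,t}(\xi_0^tb_0+b_0\xi_0)b_0^{-1}\big)=\tr(\xi_0b_0^{-1}\delta'b_0).\qedhere$$
\end{proof}

\section{The Wild Character Variety}\label{S-Wild}

\subsection{Polynomial matrices}\hfill

Let $\cL$ be the set of quadruples $L=(A,B,C,D)$ of polynomials of degree at most $n$ such that $A(0)B_nC_nD(0)\ne0$. Put
$$\det L=AD-zBC.$$
This has degree $N$ and non-zero constant term. The torus $T=\{(t_A,t_B,t_C,t_D)\mid t_At_D=t_Bt_C\}$ acts freely on $\cL$ by scaling. Let $\cW$ be defined like $\cW_m$, but with no condition on $\det(z-g)$.

\begin{Lem}\label{WL}
We have $\cW\cong\cL/T$, and $\det(z-g)$ is proportional to $\det L$.
\end{Lem}
\begin{proof}
Choose generators $\by_k\in\ell_k$ with $\by_{k+2}=g\by_k$. Any $N+1$ consecutive ones satisfy a linear relation, unique up to a scalar, whose extreme coefficients are non-zero. The relations starting at $\by_0$ and at $\by_1$ read
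$$A(g)\by_0+B(g)\by_1=0,\qquad gC(g)\by_0+D(g)\by_1=0,$$
with $L\in\cL$. Conversely, $L$ defines a $2$-periodic recurrence that extends a basis $\by_0,\dots,\by_{N-1}$ in both directions, and $g$ is the shift. Rescaling the two relations and the two generators gives the action of $T$. Finally, the two relations present $V$ as a $\C[z^{\pm1}]$-module, which gives the determinant.
\end{proof}

\begin{Lem}\label{fibres}
The map $L\mapsto\det L$, to polynomials $\mu$ of degree $N$ with $\mu(0)\neq0$, is flat with normal irreducible fibres. The fibre over $\mu$ is smooth if $\mu$ has simple roots. Every fibre maps birationally to the space of pairs $(A,B)$.
\end{Lem}
\begin{proof}
Stratify the fibre by $d=\gcd(A,B)$, a monic divisor of $\mu$, of degree $k$ say. The pairs $(A,B)$ with this gcd form a variety of dimension $2n+2-2k$. For each of them, the linear map $(C,D)\mapsto AD-zBC$ is onto the multiples of $d$ of degree at most $N$. So the solutions $(C,D)$ form an affine space of dimension $k$, and the stratum has dimension $2n+2-k$.

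Every component of the fibre has dimension at least $2n+2$. Hence the fibre is an irreducible complete intersection, the stratum $d=1$ is dense, and the map is flat.

By Sylvester's theorem, applied to $A,D,zB,zC$ as forms of degree $n+1$, the differential of $\det$ is surjective unless $A,B,C,D$ have a common root $z_0$. In that case $(z-z_0)^2$ divides $\mu$, and $L/(z-z_0)$ lies in a fibre of the same kind for $n-1$, which has dimension $2n$. Serre's criterion gives normality.
\end{proof}

\subsection{Counting points}

\begin{Prop}\label{count}
The E-polynomial of $\cW_m$ is $E_m(q)$.
\end{Prop}
\begin{proof}
Using $T$, we identify $\cW_m$ with $\{L\mid A(0)=B_n=1,\ \det L=m\}$. We count over finite fields $\mathbb F_q$ in which $m$ splits with the same multiplicities and non-zero roots.

There are $q^{2j}$ pairs $(A,B)$ with $A(0)=1$, $\deg A\le j$ and $B$ monic of degree $j$. Let $c_j$ be the number of coprime ones. Extracting the gcd, which is prime to $z$, gives
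$$\frac1{1-q^2t}=\frac{1-t}{1-qt}\sum_jc_jt^j,\qquad\text{so}\qquad c_j=\frac{q^{2j+1}+1}{q+1}.$$
By the proof of Lemma \ref{fibres}, a divisor of degree $k$ contributes $q^kc_{n-k}$ points. The total is $E_m(q)$. By Katz's theorem (\cite[Appendix]{HRV}), the counting polynomial is the E-polynomial.
\end{proof}

\subsection{The Poisson bracket}\hfill

Suppose that $m$ has simple roots $z_1,\dots,z_N$, and fix $g=\operatorname{diag}(z_i)$. Let $F_k$ be the matrix with columns $\by_k,\dots,\by_{k+N-1}$. Then $F_{k+1}=F_kS_k$ for a companion matrix $S_k$. We scale $\by_1$ so that $\det S_0=1$; then both $\det S_k$ are constant. The symplectic form of $\cW_m$ is
$$\Omega=\tfrac12\sum_{k=0,1}(F_k|S_k),\qquad(F|S):=\tr(F^{-1}dF\wedge dS\,S^{-1}).$$
By the cocycle identity the sum is $(S_0|S_1)+(F_0|F_0^{-1}gF_0)$. So this is the usual form of the Stokes braid, written as in \cite{Me}, fused with the form of the class of $g$.

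For distinct $z_i\ne0$ and for $\alpha\in(\C^*)^N$, put $\pi_{ii}=0$ and
\begin{equation}\label{pi}
\pi_{ij}(\alpha)=\frac{(\alpha_i-\alpha_j)(z_i\alpha_j-z_j\alpha_i)}{\alpha_i\alpha_j(z_i-z_j)}.
\end{equation}
This is unchanged by the substitution $\alpha_i\mapsto z_i/\alpha_i$. From now on, $\lambda$ and $\lambda'$ denote vectors in $\C^N$ whose coordinates sum to zero.

\begin{Prop}\label{bracket}
Let $\alpha_i=A(z_i)/B(z_i)$. Their ratios are local coordinates at a general point of $\cW_m$, and
\begin{equation}\label{br}
\Big\{\sum_i\lambda_i\log\alpha_i,\sum_j\lambda'_j\log\alpha_j\Big\}=\sum_{i,j}\lambda_i\lambda'_j\pi_{ij}(\alpha).
\end{equation}
The same holds if the roots $z_i$ are replaced by any $N$ distinct non-zero numbers.
\end{Prop}
\begin{proof}
\textit{Step 1.} For a tangent vector $\delta$, put $\theta_k=\delta F_k\,F_k^{-1}$ and $\nu_k=\theta_{k+1}-\theta_k$. Then $(F_k|S_k)=\tr(\theta_k\wedge\nu_k)$. The matrix $\nu_k$ is traceless and kills $\by_{k+1},\dots,\by_{k+N-1}$, so $\tr(\nu_k\nu'_k)=0$. As $\theta_2=g\theta_0g^{-1}$, we get $\sum_{k=0,1}\tr(\theta_k\nu'_k+\theta'_k\nu_k)=0$. Hence
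$$\Omega(\delta,\delta')=-\sum_{k=0,1}\tr(\theta'_k\nu_k).$$
Write the relations as $\sum_{l=k}^{k+N}a^k_l\by_l=0$. Let $\varphi_k$ be the covector that kills $\by_{k+1},\dots,\by_{k+N-1}$ and satisfies $a^k_k\varphi_k(\by_k)=-1$. Then $\nu_k=\big(\sum_la_l^k\,\delta\by_l\big)\otimes\varphi_k$.

\textit{Step 2.} Fix $i$. Let $\psi$ be the $i$-th coordinate on $V$, and put $\psi_l=\psi(\by_l)$. Then $\alpha_i=-\psi_1/\psi_0$. Since $\psi$ kills $\by_0/\psi_0-\by_1/\psi_1$, there are vectors $\bs_l$ such that
$$\bs_{l+1}-\bs_l=(-1)^l\by_l/\psi_l,\qquad\bs_{l+2}=z_i^{-1}g\,\bs_l.$$
Define $\delta_i\by_l=\psi_l\bs_l$. Solving for $\bs_0$ coordinate by coordinate gives $\delta_i\log\alpha_j=\pi_{ij}(\alpha)+1$ for all $j$.

Put $\bw_{kl}=\sum_{j=k}^la_j^k\by_j$. For the variation $\delta_i$, summation by parts gives
$$\nu_k=-\sum_{l=k}^{k+N-1}(-1)^l\frac{\psi(\bw_{kl})}{\psi_l}\,\by_l\otimes\varphi_k.$$
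Its trace is $(-1)^k$, independently of $i$. So $\delta=\sum_i\lambda_i\delta_i$ preserves our normalisation.

\textit{Step 3.} Let $l-N<k,k'\le l$. Then $\varphi_{k'}(\bw_{kl})$ is $-1$ if $k=k'$ and $0$ otherwise. For $k'\le k$ this is immediate, and for $k'>k$ we use $\bw_{kl}=-\sum_{j>l}a^k_j\by_j$. Hence $\sum_k\psi(\bw_{kl})\varphi_k=-\psi$.

The terms of $\tr(\theta'_k\nu_k)$ are invariant under $(k,l)\mapsto(k+2,l+2)$. So we may sum over $l\in\{0,1\}$ and all $k$ instead. For $\delta_i$ this gives
$$-\sum_{k=0,1}\tr(\theta_k'\nu_k)=-\sum_{l=0,1}(-1)^l\frac{\delta'\psi_l}{\psi_l}=\delta'\log\alpha_i.$$
Thus $\delta$ is the Hamiltonian field of $\sum\lambda_i\log\alpha_i$, and \eqref{br} follows.

\textit{Step 4.} By Lemma \ref{fibres}, $\cW_m$ is birational to the space of rational functions $f=A/B$ of degree $n$ modulo scalars. The tangent space to the rational functions at $f$ is $\{P/B^2\mid\deg P\le2n\}$. So the values at any $N$ distinct points are local coordinates at a general $f$. The expression
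$$\frac{(f(z)-f(z'))(zf(z')-z'f(z))}{z-z'}$$
is a skew polynomial of degree at most $2n$ in each variable, divided by $B(z)^2B(z')^2$. It thus defines a bivector, invariant under scaling, which takes the form \eqref{br} for every choice of $N$ points. Choosing the roots of $m$ shows that it induces the bracket of $\cW_m$.
\end{proof}

\section{Invariants of Pencils of Skew Forms}\label{S-Inv}

\subsection{Two skew forms and four covectors}\hfill

Let $R$ be the space of tuples $(\omega_0,\omega_1,f_1,\dots,f_4)$ with $\omega_s\in\Lambda^2V^*$ and $f_i\in V^*$. Form the Pfaffians $p_i$, $q_i$ with respect to $\omega(z)=z\omega_0-\omega_1$. By \eqref{quadric}, they define an $\SL(V)$-invariant morphism from $R$ to
$$X:=\Big\{(p,q)\in\C[z]_{\le n}^4\times\C[z]_{\le n-1}^4\ \Big|\ \sum_ip_iq_i=0\Big\}.$$
Let $X^\circ\subset X$ be the open subset where the $p_i$ have no common zero on $\mathbb P^1$.

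\begin{Prop}\label{inv}
Each fibre of $R\to X$ over $X^\circ$ is a single free $\SL(V)$-orbit. Moreover, $R\ds\SL(V)\cong X$.
\end{Prop}
\begin{proof}
Let $(p,q)\in X^\circ$. The morphism is equivariant for $\GL_4$ acting on the $f_i$. By Bertini's theorem, we may assume that $p_4=\prod_{i=1}^n(z-z_i)$ with distinct $z_i$.

Consider a point of $R$ with $\pf{f_4}=p_4$. On $H=\ker f_4$ the pencil has Pfaffian $p_4$. So $H$ is the orthogonal sum of planes $H_i$, on which $\omega(z)=(z-z_i)\varepsilon_i$ for area forms $\varepsilon_i$. Let $e$ span $\ker\omega_0$, with $f_4(e)=1$. Then
$$\omega(z)=\sum_i(z-z_i)\varepsilon_i+f_4\wedge f_0,\qquad\mathrm{vol}=f_4\wedge\varepsilon_1\wedge\dots\wedge\varepsilon_n,$$
for some $f_0\in H^*$. Define $r^i\in\Lambda^2\C^4$ by $(f_j\wedge f_k)|_{H_i}=r^i_{jk}\varepsilon_i$, for $0\le j,k\le3$. For $1\le j,k\le3$ we have
$$\frac{\pf{f_j}}{p_4}=f_j(e)+\sum_i\frac{r^i_{0j}}{z-z_i},\qquad\frac{\pf{f_jf_kf_4}}{p_4}=\sum_i\frac{r^i_{jk}}{z-z_i}.$$
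So prescribing $p_j$ and $q_j$ for $j\le3$ is the same as prescribing the numbers $f_j(e)$ and the bivectors $r^i$. The polynomial $q_4$ is then determined by \eqref{quadric}.

For the prescribed $r^i$, equation \eqref{quadric} at $z=z_i$ is the Pl\"ucker relation, and $r^i\ne0$ because $p(z_i)\ne0$. A non-zero decomposable bivector comes from a quadruple of covectors on $(H_i,\varepsilon_i)$, which is unique up to a unique element of $\SL(H_i)$. This proves the first assertion.

The non-zero $p$ with exactly $d$ common zeros, counted with multiplicity, form a variety of dimension $4n+4-3d$. For such $p$, the map $q\mapsto\sum p_iq_i$ has rank $2n-d$ by Sylvester's theorem. The corresponding stratum of $X$ therefore has dimension $6n+4-2d$. The locus $p=0$ has dimension $4n$.

Now $X$ is defined by $2n$ equations in $8n+4$ variables. So it is a complete intersection, in which the smooth irreducible subset $X^\circ$ has complement of codimension at least $2$. Hence $X$ is normal and irreducible, and Igusa's criterion applies.
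\end{proof}

\subsection{A graded version}\label{graded}\hfill

Write $V=V_+\oplus V_-$, with dimensions $\{n,n+1\}$ and $\dim V_+$ odd. Let $\epsilon\in\SL(V)$ act by $\pm1$ on $V_\pm$, and let $K$ be its centraliser in $\SL(V)$. Let $\vartheta$ be the involution of $R$ that changes the signs of $\omega_1$, $f_3$ and $f_4$. It commutes with $\SL(V)$ and so acts on $X$.

Let $R'\subset R$ be the fixed space of $\epsilon\vartheta$. It consists of the tuples with $\omega_0$ block diagonal, $\omega_1$ block off-diagonal, $f_1,f_2\in V_+^*$ and $f_3,f_4\in V_-^*$.

\begin{Lem}\label{inv2}
The morphism $R'\ds K\to X^\vartheta$ is finite, and it is bijective over $X^\circ\cap X^\vartheta$.
\end{Lem}
\begin{proof}
Finiteness follows from Luna's theorem for the subgroup $\langle\epsilon\vartheta\rangle$ of $\SL(V)\times\langle\vartheta\rangle$, whose normaliser is $K\times\langle\vartheta\rangle$.

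Let $\rho\in R$ lie over $X^\circ\cap X^\vartheta$. By Proposition \ref{inv}, we have $\vartheta\rho=\gamma\rho$ for a unique $\gamma\in\SL(V)$, and $\gamma^2=1$. Both eigenspaces of $\gamma$ are isotropic for $\omega_1$, which has rank $2n$ since $p(0)\ne0$. So their dimensions are $n$ and $n+1$. As $\det\gamma=1$, it follows that $\gamma$ is conjugate to $\epsilon$. Thus the orbit of $\rho$ meets $R'$. The orbit is free, so it meets $R'$ in a single $K$-orbit.
\end{proof}

\section{Proof of the Main Theorem}\label{S-Proof}

\subsection{The product and the symmetric square}\label{product}\hfill

Write $b_s=\omega_s+u_sv_s^t$, and take $(f_1,\dots,f_4)=(u_0,v_0,u_1,v_1)$. Then $(\tilde\cC\times\tilde\cC)\ds G$ is the quotient of the subset $\det b_0\det b_1\ne0$ of $R$ by $G\times(\C^*)^2$. Here the $s$-th factor $\C^*$ scales $u_s$ and $v_s$ inversely. The covering involution $\tau_s$ exchanges $u_s$ and $v_s$ and adds $u_s\wedge v_s$ to $\omega_s$.

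Define $L=(A,B,C,D)$ and $L'=L\circ\tau_0$ by
\begin{align*}
A&=\pf{u_1},&A'&=\pf{u_1}+z\pf{u_0v_0u_1},\\
B&=\pf{u_0},&B'&=\pf{v_0},\\
C&=\pf{v_0}-\pf{v_0u_1v_1},&C'&=\pf{u_0}-\pf{u_0u_1v_1},\\
D&=\pf{v_1}+z\pf{u_0v_0v_1},&D'&=\pf{v_1}.
\end{align*}
Lemma \ref{det}, applied to $\omega(z)+u_0(zv_0)^t+u_1(-v_1)^t$, gives
\begin{equation}\label{charpoly}
\det(zb_0-b_1)=-\det L.
\end{equation}

Regard $(p,q)$ for a moment as independent variables. The map $(p,q)\mapsto(L,L')$ is a linear isomorphism onto the space of pairs of quadruples of degree at most $n$ such that
\begin{equation}\label{norm}
A'(0)=A(0),\qquad B'_n=C_n,\qquad C'_n=B_n,\qquad D'(0)=D(0).
\end{equation}
Moreover,
$$\det L-\det L'=z\sum_ip_iq_i.$$
So the subset $\det b_0\det b_1\ne0$ of $X$ is the variety of $(L,L')\in\cL^2$ satisfying \eqref{norm} and $\det L=\det L'$.

Suppose now only that $\det L$ and $\det L'$ are proportional. Comparing their extreme coefficients shows that
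$$\big(A(0)/A'(0),\ C_n/B'_n,\ B_n/C'_n,\ D(0)/D'(0)\big)\in T.$$
This is the unique element of $T$ whose action on $L'$ achieves \eqref{norm}, and it also makes the determinants equal. Our subset of $X$ is therefore the fibre product of $\cL$ and $\cL/T$ over the space of monic polynomials $m$.

By Proposition \ref{inv}, it remains to divide by $G/\SL(V)\times(\C^*)^2$. An element $(t,t_0,t_1)$ of this group acts on $L$ by $(tt_1,tt_0,t/t_0,t/t_1)$, and these elements exhaust $T$. It acts on $L'$ through $T$ as well. By Lemma \ref{WL} and \eqref{charpoly}, the quotient is the fibre product of two copies of $\cW$ over the space of $m$. This gives the isomorphism (i).

We have $\tilde\cC/\tau_0=\cC$ by the first fundamental theorem for $O_2$, and $\tau_0$ exchanges $L$ and $L'$. This gives (iii).

\begin{Rem}
One finds $L\circ\tau_1=(D',C',B',A')$. So the character variety formed with $\cC\times\cC$, with no covers, is the quotient of $\Sym^2\cW_m$ by the involution $(A,B,C,D)\mapsto(D,C,B,A)$.
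\end{Rem}

\subsection{The single copy}\label{single}

\subsubsection{}
Fix $g$, equal to $1$ on $V_+$ and to $c$ on $V_-$. Write $b_0=\omega+uv^t$ and $w=g^tv$. Decompose $\omega=\omega_{++}+\omega_{+-}+\omega_{--}$, $u=u_++u_-$ and $w=w_++w_-$. We identify the space of triples $(\omega,u,w)$ with $R'$ by
$$\omega_0=\omega_{++}+c\,\omega_{--},\qquad\omega_1=-\omega_{+-},\qquad(f_1,\dots,f_4)=(u_+,w_+,u_-,w_-).$$
We must compute the determinant of
$$M(z):=b_1-zb_1^t=M_0(z)+uw^t-z\,wu^t,\qquad M_0(z)=\omega g+z\,g\omega.$$
Put
$$x=z+c,\qquad y=cz+1,\qquad s=z+1,\qquad r=\sqrt{xy},$$
and let $\Delta$ be equal to $1$ on $V_+$ and to $r/x$ on $V_-$. Then
\begin{equation}\label{conj}
\Delta^{-1}M\Delta=(s\omega_0-r\omega_1)+(\Delta^{-1}u)(\Delta w)^t+(\Delta^{-1}w)(-z\Delta u)^t.
\end{equation}
Below, Pfaffians are taken with respect to $s\omega_0-r\omega_1$.

\subsubsection{}
For a polynomial $P$ of formal degree $k$, put $P^*=z^kP(1/z)$. Let $\cP_k$ be the space of $P$ with $P=P^*$. As $c\ne1$, the monomials $s^{k-2j}r^{2j}$ are a basis of $\cP_k$. We also have $\C[z]_{\le k}=\cP_k\oplus x\cP_{k-1}$, since $x^*=y\neq x$.

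A pair $(p,q)$ is fixed by $\vartheta$ exactly when, for $f=u,w$,
$$\pf{f_+}=a_f,\qquad\pf{f_-}=ra'_f,\qquad\pf{f_+u_-w_-}=h_f,\qquad\pf{f_-u_+w_+}=rh'_f,$$
with $a_f\in\cP_n$, $a'_f,h_f\in\cP_{n-1}$ and $h'_f\in\cP_{n-2}$. So
$$A=a_u+xa'_u,\qquad B=a_w+xa'_w,\qquad H_f=h_f-xh'_f$$
are free coordinates on the space of such pairs, of degrees at most $n$, $n$ and $n-1$. In this space, $X^\vartheta$ is defined by the vanishing of
$$Q=a_uh_w-a_wh_u+xy\,(a'_uh'_w-a'_wh'_u).$$
Put $\Psi=AH_w-BH_u$, of formal degree $2n-1$. Expanding in powers of $x$ gives
\begin{equation}\label{Q}
y\Psi-x\Psi^*=(y-x)Q.
\end{equation}

We now apply Lemma \ref{det} to \eqref{conj}. We have $\Delta f\wedge\Delta^{-1}f=\frac{x-y}{r}f_+\wedge f_-$, and therefore
\begin{gather*}
\pf{\Delta^{-1}u}=A,\qquad\pf{\Delta^{-1}w}=B,\qquad\pf{\Delta u}=A^*,\qquad\pf{\Delta w}=B^*,\\
\pf{\Delta w\;\Delta^{-1}w\;\Delta u}=-\frac{x-y}{x}H_w,\qquad\pf{\Delta u\;\Delta^{-1}u\;\Delta w}=\frac{x-y}{x}H_u.
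\end{gather*}
Since $x-y=(1-c)(z-1)$, we obtain
$$x\det M=x(AB^*-zBA^*)+(1-c)z(z-1)\Psi.$$

\subsubsection{}
Define polynomials of degree at most $n$ by
$$C=\frac{xA^*-(1+c)A}{z-1}+(1-c)H_u,\qquad D=\frac{xB^*-(1+c)zB}{z-1}+(1-c)zH_w.$$
The map $(A,B,H_u,H_w)\mapsto L=(A,B,C,D)$ is a linear isomorphism onto the quadruples with
\begin{equation}\label{norm2}
C_n=A(0),\qquad D(0)=-cB_n.
\end{equation}
The determinant $\mu=\det L$ is
$$\mu=x\,\frac{AB^*-zBA^*}{z-1}+(1-c)z\Psi.$$
On $R'$ we thus have
$$\mu=\frac{x\det M}{z-1}=-\det b_1\cdot(z+c)\chi.$$

The polynomial $(AB^*-zBA^*)/(z-1)$ lies in $\cP_{2n}$. So \eqref{Q} gives $y\mu-x\mu^*=(1-c)z(y-x)Q$. The linear condition $y\mu=x\mu^*$ is equivalent to $\mu\in x\cP_{2n}$. Indeed, $x$ and $y$ are coprime if $c\ne-1$, while for $c=-1$ the condition reads $\mu=-\mu^*$ and $x=z-1$.

Let $\cL_c=\{L\in\cL\mid\det L\in x\cP_{2n}\}$. On $\cL_c$, the first equation of \eqref{norm2} implies the second, because the extreme coefficients of $\mu$ have ratio $c$. Hence the subset $\det b_1\ne0$ of $X^\vartheta$ is
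$$Z=\{L\in\cL_c\mid C_n=A(0)\}.$$
We have $\cL_c\cong Z\times\C^*$, so $Z$ is normal and irreducible by Lemma \ref{fibres}. A common zero of the $p_i$ gives a common zero of $A$ and $B$, so $Z$ meets $X^\circ$. By Lemma \ref{inv2}, the morphism $R'\ds K\to X^\vartheta$ is finite and birational over $Z$. It is therefore an isomorphism over $Z$.

It remains to divide by $(\GL(V_+)\times\GL(V_-))/K$ and by the scaling of $(u,v)$. Together they act on $L$ through the whole subgroup $\{t_A=t_C,\ t_B=t_D\}$ of $T$, which is the stabiliser of $Z$. The quotient is $\cL_c/T$. This gives the isomorphism (ii).

Corollary \ref{E} now follows from Lemma \ref{fibres} and Proposition \ref{count}.

\subsection{Comparison of the symplectic forms}\hfill

Assume that the polynomial indexing $\cW$ has simple roots. We compare the Poisson brackets at a general point. By Lemma \ref{fibres}, $(A,B)$ is then a general pair of polynomials. So the point lies in $X^\circ$, and its orbit is closed with finite stabiliser. By linearity, it suffices to check \eqref{br} for general $\lambda$.

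\subsubsection{}
Consider (i). Let $ge_i=z_ie_i$. Pairing $(z_ib_0-b_1)e_i=0$ with the kernel vector $\kappa$ of $\omega(z_i)$ gives
$$z_iB(z_i)\,v_0(e_i)=A(z_i)\,v_1(e_i).$$
Applying $\tau_0$ and $\tau_1$ gives similar relations, so the four numbers $u_s(e_i)$, $v_s(e_i)$ vanish together or not at all. If they vanished, then $e_i$ would be proportional to $\kappa$, contrary to $u_0(\kappa)=B(z_i)\ne0$.

We normalise $u_0(e_i)=1$ and put $\beta_i=v_0(e_i)$. Since $b_1(e_i,e_i)=z_ib_0(e_i,e_i)$, the coordinates of Proposition \ref{bracket} on the two factors are
$$\alpha_i=u_1(e_i)/u_0(e_i),\qquad\alpha'_i=u_1(e_i)/v_0(e_i).$$

Let $\mathsf F=\sum\lambda_i\log\alpha_i$ and $h_s=\sum\lambda_ie_i/u_s(e_i)$, so that $u_s(h_s)=0$. The covectors $u_s$ and $v_s$ are not proportional, since their Pfaffians are not. So $v_s(h_s)\ne0$ for general $\lambda$, and we put $\Phi_s=h_sh_s^t/v_s(h_s)$. If $\delta'g=0$, then
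$$\delta'\mathsf F=(\delta'u_1)(h_1)-(\delta'u_0)(h_0)=\tr(\Phi_1\delta'b_1)-\tr(\Phi_0\delta'b_0).$$
By Lemma \ref{form} (a), the Hamiltonian field of $\mathsf F$ is given by $\xi_s=-\Phi_sb_s^t$. Explicitly,
$$\delta b_s=-b_sh_su_s^t,\qquad\delta u_s=0,\qquad\delta v_s=-b_sh_s,\qquad\delta g=h_0u_0^tg-gh_1u_1^t.$$
This $\delta g$ has zero diagonal in the basis $(e_i)$, so $\delta$ does preserve the class of $g$. The eigenvectors vary by
$$\delta e_j=\sum_{i\ne j}\lambda_ic_{ij}e_i,\qquad c_{ij}=\frac{z_j-z_i\alpha_j/\alpha_i}{z_j-z_i}.$$
Hence
$$\delta\log\alpha_j=\sum_{i\ne j}\lambda_ic_{ij}(\alpha_i/\alpha_j-1)=\sum_i\lambda_i\pi_{ij}(\alpha).$$
This is \eqref{br} for $\alpha$. It also holds for $\alpha'$, because $\tau_0$ preserves $\Omega$.

For the mixed bracket, the symmetric parts of $b_0$ and $b_1$ give
\begin{align*}
b_0(e_j,e_i)+b_0(e_i,e_j)&=\beta_i+\beta_j,\\
z_ib_0(e_j,e_i)+z_jb_0(e_i,e_j)&=z_j\beta_j\alpha_i/\alpha_j+z_i\beta_i\alpha_j/\alpha_i.
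\end{align*}
So $b_0(e_j,e_i)/\beta_j=1-c_{ij}(\alpha_i/\alpha_j-\beta_i/\beta_j)$ for $i\ne j$, and $b_0(e_j,e_j)=\beta_j$. Therefore
$$\delta\log\alpha'_j=\sum_{i\ne j}\lambda_ic_{ij}\Big(\frac{\alpha_i}{\alpha_j}-\frac{\beta_i}{\beta_j}\Big)+\sum_i\lambda_i\frac{b_0(e_j,e_i)}{\beta_j}=\sum_i\lambda_i=0.$$
This proves that (i) is symplectic. Dividing by $\tau_0$ gives the same for (iii).

\subsubsection{}
Consider (ii). Let $z_i$ now denote the roots of $(z-1)\chi$. They are distinct, since $1$ cannot be a simple root of $\chi$. Let $e_i$ span $\ker M(z_i)$. Then $b_1(e_i,e_j)=0$ unless $z_iz_j=1$. Write $u_i=u(e_i)$ and $w_i=w(e_i)$.

By \eqref{conj}, the vector $\kappa'=\Delta^{-1}\kappa$ spans the left kernel of $M_0(z_i)$. (If $c=-1$ and $z_i=1$, take $\Delta=1$.) It satisfies
\begin{equation}\label{left}
u(\kappa')=A,\qquad w(\kappa')=B,\qquad\kappa'^{\,t}M=Aw^t-zBu^t.
\end{equation}
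So $A(z_i)w_i=z_iB(z_i)u_i$. If $u_i=w_i=0$, then $e_i$ lies in the right kernel of $M_0(z_i)$, which is the left kernel of $M_0(1/z_i)$. This contradicts $A(1/z_i)\ne0$. Thus
$$\gamma_i:=w_i/u_i=z_i/\alpha_i,\qquad\alpha_i=A(z_i)/B(z_i).$$
By the last assertion of Proposition \ref{bracket} and the invariance of \eqref{pi}, it suffices to prove \eqref{br} for $\gamma$, up to sign.

Let $\mathsf F=\sum\lambda_i\log\gamma_i$, $h_0=\sum\lambda_ie_i/u_i$ and $h_1=\sum\lambda_ie_i/w_i$. Then $u(h_0)=v(gh_1)=0$. As $(A,B)$ is general, $u$ and $v$ are not proportional. So for general $\lambda$ we may put
$$\Phi_0=\frac{h_0h_0^t}{v(h_0)},\qquad\Phi_1=\frac{(gh_1)(gh_1)^t}{u(gh_1)}.$$
If $\delta'b_1=0$, then $\delta'g=-b_0^{-1}\delta'b_0\,g$, and
$$\delta'\mathsf F=\tr\big((\Phi_1-\Phi_0)\delta'b_0\big)-v^tb_0^{-1}\delta'b_0\,gh_1=-\tr\big((\Phi_0b_0+\Phi_1b_0^t)\,b_0^{-1}\delta'b_0\big).$$
Here we used $\Phi_1(b_0+b_0^t)=gh_1v^t$. By Lemma \ref{form} (b), the Hamiltonian field is given, up to sign, by $\zeta=0$ and $\xi_0=-\Phi_0b_0-\Phi_1b_0^t$, provided that this preserves the class of $b_1$. Explicitly,
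$$\delta b_1=-uh_0^tb_1-b_1h_1w^t,\qquad\delta u=-b_1h_1,\qquad\delta w=-b_1^th_0.$$
We add the infinitesimal action of $h_1w^t\in\mathfrak{gl}(V)$. With $k_i=w/w_i-u/u_i$ and $\rho_i=b_1^te_i$, the field becomes $\sum\lambda_i\delta_i$, where
$$\delta_ib_1=k_i\rho_i^t,\qquad\delta_iu=(u_iw-z_i\rho_i)/w_i,\qquad\delta_iw=-\rho_i/u_i.$$

We have $M(z_j)e_i=(z_i-z_j)\rho_i$ and $k_i(e_i)=0$. So the equation $M(z_j)e_j=0$ is preserved to first order by
$$\delta_ie_j=\frac{z_jk_i(e_j)}{z_i-z_j}\,e_i-\rho_i(e_j)\,\eta,\qquad M(z_j)\eta=k_i.$$
The first term is omitted if $i=j$. The second occurs only if $z_iz_j=1$, and then $\eta$ exists because $e_i$ spans the left kernel of $M(z_j)$. In particular the $z_j$ do not move, and the class of $b_1$ is preserved. Substituting in $\delta_i\log\gamma_j=k_j(\delta_ie_j)+(\delta_iw)(e_j)/w_j-(\delta_iu)(e_j)/u_j$, we get
$$\delta_i\log\gamma_j=\pi_{ij}(\gamma)-1+\rho_i(e_j)\Big(\frac{z_i}{w_iu_j}-\frac1{u_iw_j}-k_j(\eta)\Big).$$

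Suppose that $z_iz_j=1$. At $z=z_j$, equation \eqref{left} reads $\kappa'^{\,t}M=Aw_jk_j^t$. Hence
$$k_j(\eta)=\frac{k_i(\kappa')}{Aw_j}=\frac{B/w_i-A/u_i}{Aw_j}=\frac{z_i}{w_iu_j}-\frac1{u_iw_j}.$$
So the last term always vanishes, and $\delta\log\gamma_j=\sum_i\lambda_i\pi_{ij}(\gamma)$. This completes the proof of Theorem \ref{Main}.\qed

\subsection{Proof of Theorem \ref{Add}}\hfill

Let $f$ be the covector with kernel $H$ and $f(e)=1$. Normalise $\mathrm{vol}=f\wedge J^n/n!$, so that $P=J+ff^t$ has determinant $1$. The moment map equation says that the quadratic form of $PY-uv^t$ vanishes on $H$. Equivalently,
$$PY=\omega_1+uv^t+fw^t$$
for a unique skew form $\omega_1$ and a unique $w\in V^*$. We obtain a point $(J,\omega_1,u,v,f,w)$ of $R$.

The pairs $(\omega_0,f)$ with $f\wedge\omega_0^n/n!=\mathrm{vol}$ form one $\SL(V)$-orbit, with stabiliser $\Sp(H)$. By Proposition \ref{inv}, the total space of the $\mathcal Q_m$ is therefore the subscheme of $X$ on which $\pf f$ is monic of degree $n$, and $\pf u$, $\pf v$ have degree less than $n$. Put
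\begin{align*}
A&=\pf f,&A'&=\pf f-\pf{fuv},\\
B&=\pf u,&B'&=\pf v,\\
C&=\pf v-\pf{vfw},&C'&=\pf u-\pf{ufw},\\
D&=z\pf f-\pf w-z\pf{fuv}+\pf{wuv},&D'&=z\pf f-\pf w.
\end{align*}
Lemma \ref{det}, applied to $P(z-Y)=(zJ-\omega_1)+u(-v)^t+f(zf-w)^t$, gives $\det(z-Y)=AD-BC$.

Before imposing \eqref{quadric}, these formulas define an affine-linear isomorphism. Its target consists of the pairs of quadruples of the shape required in $\mathcal S_m$ whose determinants have the same coefficient of $z^{2n}$. Finally,
$$(AD-BC)-(A'D'-B'C')=\sum_ip_iq_i.$$
So \eqref{quadric} says that the two determinants are equal, and $\mathcal Q_m\cong\mathcal S_m\times\mathcal S_m$.\qed

\end{document}
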